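\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Hf}{H_{\mathrm f}}
\newcommand{\Pf}{P_{\mathrm f}}
\newcommand{\meff}{m_{\mathrm{eff}}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\sc Growth of the Effective Mass in the Pauli--Fierz Model without the Dipole Approximation}
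\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound from above the effective mass of a spinless electron coupled to the quantized radiation field, for every fine structure constant $\alpha$, with no dipole approximation and no infrared cutoff. If $\lambda$ is the ratio of the ultraviolet cutoff to the bare mass $m$, then $\meff/m\le C_\alpha\lambda^{10/7}(\log\lambda)^3$. With the known lower bound, this confines the mass exponent of Hiroshima and Spohn to $[8/7,10/7]$. It also shows that the mass is smaller than the self-energy by a power of the cutoff. At fixed cutoff we prove $\meff/m=\alpha^{1+o(1)}$ as $\alpha\to\infty$, which is the exponent predicted by the dipole approximation.
\end{abstract}

\tableofcontents

\section{Introduction}

The effective mass measures how much inertia an electron acquires from the field it carries. In the dipole approximation the Pauli--Fierz Hamiltonian is quadratic, and the mass can be computed. Matsuzawa, Sasaki and Usami \cite[Section 7.4]{MSU} obtain it from their diagonalization of pair interaction models. For a bare mass $m$ and a sharp ultraviolet cutoff $\Lambda$, their formula reads
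\begin{equation}\label{dipole}
 m_{\rm dip}=m+\frac{4}{3\pi}\alpha\Lambda .
\end{equation}
The approximation is not justified when $\Lambda$ is large, which is the regime relevant to mass renormalization.

This paper concerns the full model. At total momentum $P\in\RR^3$ its Hamiltonian is
\[
 H_{m,\Lambda}(P)=\frac1{2m}\big(P-\Pf-eA_\Lambda(0)\big)^2+\Hf ,\qquad \alpha=\frac{e^2}{4\pi}>0 .
\]
Let $E_{m,\Lambda}(P)$ be the bottom of its spectrum, and define
\[
 \frac1{2\meff}:=\liminf_{P\to0}\frac{E_{m,\Lambda}(P)-E_{m,\Lambda}(0)}{|P|^2}.
\]
All bounds below remain true with $\limsup$ in place of $\liminf$. The ratio $\meff/m$ depends only on $\alpha$ and $\lambda:=\Lambda/m$.

Hiroshima and Spohn \cite{HS} asked for the exponent $\gamma$ in $\meff/m\sim\lambda^\gamma$ at fixed $\alpha$. Their perturbative computation suggested $\gamma=1/2$, while Lieb and Loss \cite{LL02} expected at least linear growth. The renormalization group results \cite{BCFS,FP} require a coupling that is small for the given cutoff, so they do not address this question. The closest work is that of Futakuchi \cite{Fu2}. He proved $\meff/m\ge\lambda^{8/7-\varepsilon}$ for large $\lambda$, and $\meff/m\ge c\sqrt\alpha$ for large $\alpha$ at fixed $\lambda$. He left open the problem of bounding the growth in $\lambda$ from above, and the true rate in $\alpha$.

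Our main result, Theorem \ref{main}, is such an upper bound. For every $\alpha>0$ and all $\lambda\ge2$,
\[
 \meff\le M:=C_\alpha\, m\,\lambda^{10/7}(\log\lambda)^3 .
\]
It comes from an inequality valid at all momenta:
\[
 E_{m,\Lambda}(P)-E_{m,\Lambda}(0)\ \ge\ \min\Big\{\frac{|P|^2}{2M},\frac{|P|}8\Big\}.
\]
The self-energy $E_{m,\Lambda}(0)$ is of order $m\lambda^{12/7}$ \cite{LL00,BH,Fu1}. Hence only a vanishing fraction of the self-energy appears as mass. Theorem \ref{strong} settles the rate in $\alpha$ up to a factor $\alpha^{\varepsilon}$. We do not determine $\gamma$ itself. The value we expect is $9/7$, for the heuristic reason given in Remark \ref{heur}.

The proof compares the model with one in which all field modes have the same frequency. A complex shift of the electron path bounds the mass by the difference $\Delta$ of the two self-energies. If the electron is confined to a ball, the two energies differ by at most a constant per mode of the ball. Finally, the electron confines itself to a ball of radius about $\lambda^{1/7}/\Lambda$. No expansion of either self-energy is needed.

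Several ideas are borrowed. Complex shifts go back to McBryan and Spencer \cite{MS}. Path integral bounds on a polaron mass appear in \cite{Sp}, and the use of a velocity as a Lagrange multiplier in \cite{BS}. The length $\lambda^{1/7}$, the squeezed trial state and commutator bounds on the field energy come from \cite{LL00}. Magnetic Neumann Laplacians are used for this model in \cite{Fu1}, and the electron is located through its field in \cite{Fu2}. The decay estimate in Section \ref{S5} is of Agmon type \cite{Ag}.

Section \ref{S2} defines the two models and recalls the Feynman--Kac formula. Section \ref{S3} bounds the mass by $\Delta$ (Theorem \ref{shift}). Section \ref{S4} compares the models in a ball (Theorem \ref{ball}), and Section \ref{S5} localizes the electron (Theorem \ref{loc}). The upper bounds are assembled in Section \ref{S6}. Section \ref{S7} treats strong coupling. Appendix A contains an inequality for quadratic forms.

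\section{Definition of the Models}\label{S2}

Let $\pi(k)$ be the projection of $\mathbb C^3$ onto $k^\perp$, and let $n_1,n_2,n_3$ be the standard basis. The Fock space is built over $\mathfrak h=\{f\in L^2(\RR^3;\mathbb C^3): k\cdot f(k)=0\}$. We put $\Hf=\mathrm d\Gamma(|k|)$ and $\Pf=\mathrm d\Gamma(k)$.

Let $\fr$ be the real Hilbert space of real divergence-free $L^2$ vector fields whose Fourier transforms vanish for $|k|>1$. Define $\delta_{x,\mu}\in\fr$ by
\begin{equation}\label{delta}
 \hat\delta_{x,\mu}(k)=(2\pi)^{-3/2}\,1_{\{|k|\le1\}}\,\ee^{-ik\cdot x}\,\pi(k)n_\mu .
\end{equation}
Then $\langle\delta_{x,\mu},\varphi\rangle=\varphi_\mu(x)$ for $\varphi\in\fr$, and $\sum_\mu\|\delta_{x,\mu}\|^2\le1$. We set
\[
 A(\varphi)=(a+a^*)\big((2|k|)^{-1/2}\hat\varphi\big),\qquad A_\mu(x)=A(\delta_{x,\mu}).
\]
The field $A_\Lambda$ is defined in the same way with the cutoff $|k|\le\Lambda$. A dilation shows that $H_{m,\Lambda}(P)$ is unitarily equivalent to $\Lambda H(P/\Lambda)$, where
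\[
 H(P)=\frac\lambda2\big(P-\Pf-eA(0)\big)^2+\Hf .
\]
We work with $H(P)$ and write $E(P)=\inf\sigma(H(P))$. These operators are the fibers of
\[
 H=\frac\lambda2\big(p-eA(x)\big)^2+\Hf,\qquad p=-i\nabla_x .
\]
For every $e$, the operators $H$ and $H(P)$ are self-adjoint on their free domains \cite{HH,Hi07}.

We also use the Schr\"odinger representation. For $\omega(k)=|k|$ or $\omega(k)=2$, let $A(\varphi)$ be the centered Gaussian process with covariance $\frac12\langle\varphi,\omega^{-1}\psi\rangle$. We choose a version in which $A(x)$ is smooth in $x$. Let $\nabla_A$ be the gradient for the inner product of $\fr$, so that $\nabla_AA(\varphi)=\varphi$, and let $\partial_\varphi=\langle\varphi,\nabla_A\rangle$. On square integrable functions $\Psi(x,A)$ consider the form
\begin{equation}\label{form}
 \fq_\omega(\Psi)=\frac\lambda2\|(p-eA(x))\Psi\|^2+\frac12\|\nabla_A\Psi\|^2 .
\end{equation}
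The second term is the form of $\mathrm d\Gamma(\omega)$. For $\omega=|k|$, \eqref{form} is the form of $H$ on states without photons of momentum $|k|>1$.

The case $\omega=2$ is our \emph{comparison model}. We write $\fq^\flat$ for its form and $E^\flat$ for the infimum of $\fq^\flat$ over unit vectors. The infimum over unit vectors supported in $\{|x|\le R\}$ is denoted by $E^\flat_R$. The comparison model is translation invariant, and its Gaussian measure is a product along every orthogonal decomposition of $\fr$.

Fix $T>0$. For a piecewise linear path $\gamma:[0,T]\to\mathbb C^3$ and $|k|\le1$, put
\[
 j_\gamma(k,t)=e(2\pi)^{-3/2}\,\pi(k)\dot\gamma_t\,\ee^{-ik\cdot\gamma_t}\,1_{[0,T]}(t).
\]
With the dot denoting the bilinear product, define
\[
 S_\omega[\gamma]=\frac12\int_{|k|\le1}dk\iint dt\,ds\ j_\gamma(-k,t)\cdot j_\gamma(k,s)\,\frac{\ee^{-\omega|t-s|}}{2\omega}.
\]
We write $S$ for $\omega=|k|$ and $S^\flat$ for $\omega=2$. For compactly supported $f\in\mathfrak h$, put
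\begin{align*}
 N_f[\gamma]=\langle f,\ee^{-T|k|-ik\cdot\gamma_T}f\rangle
 -i\int_{|k|\le1}\frac{dk}{\sqrt{2|k|}}\int dt\,\Big(&\ee^{-t|k|}\,\overline{f(k)}\cdot j_\gamma(k,t)\\
 &+\ee^{-(T-t)|k|-ik\cdot\gamma_T}f(k)\cdot j_\gamma(-k,t)\Big).
\end{align*}
All these are entire functions of the vertices of $\gamma$.

Let $B$ be Brownian motion with generator $\frac\lambda2\Delta_x$, started at $0$. Let $B^n$ be its linear interpolation at the times $iT/n$, $0\le i\le n$. Write $\epsilon(f)=\ee^{a^*(f)}\Omega$ for the exponential vector.

\begin{prop}[Feynman--Kac formula \cite{Hi97,Hi07,GMM}]\label{FK}
We have
\begin{equation}\label{fk}
 \langle\epsilon(f),\ee^{-TH(P)}\epsilon(f)\rangle=\lim_{n\to\infty}\EE\Big[\exp\big(iP\cdot B_T-S[B^n]+N_f[B^n]\big)\Big].
\end{equation}
Moreover,
\begin{equation}\label{fk2}
 \lim_{n\to\infty}\EE\,\ee^{-S[B^n]}\le\ee^{-TE(0)},\qquad \lim_{n\to\infty}\EE\,\ee^{-S^\flat[B^n]}\le\ee^{-TE^\flat}.
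\end{equation}
\end{prop}

The cited formulas are stated with stochastic integrals $\int G(t,B_t)\cdot dB_t$ of Hilbert space valued functions. Here $G$ is uniformly continuous in $t$, has bounded $x$-derivatives, and is divergence-free in $x$. Taylor expansion on each step therefore shows that the integrals along $B^n$ converge to them in $L^2$. The exponential in \eqref{fk} is bounded uniformly in $n$ by Lemma \ref{bdry} below, so the expectations converge. The first inequality in \eqref{fk2} is the case $f=0$, $P=0$. The second follows from the formula for $\langle\phi\otimes\Omega,\ee^{-TH^\flat}\phi\otimes\Omega\rangle$, where $H^\flat$ is the operator of $\fq^\flat$, when the normalized function $\phi\ge0$ is dilated to infinity.

\section{A Lower Bound on the Energy-Momentum Relation}\label{S3}

In this section $\lambda>0$ and $e\in\RR$ are arbitrary. We set
\begin{equation}\label{defK}
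 \Delta:=\max\{E(0)-E^\flat,0\},\qquad K:=\lambda^{-1}+e^2+20\Delta .
\end{equation}

\begin{theorem}\label{shift}
For all $P,v\in\RR^3$ with $|v|\le1/4$,
\begin{equation}\label{legendre}
 E(P)\ge E(0)+v\cdot P-\tfrac12K|v|^2 .
\end{equation}
In particular $E(0)=\inf\sigma(H)$, and
\begin{equation}\label{disp}
 E(P)-E(0)\ge\min\Big\{\frac{|P|^2}{2K},\frac{|P|}8\Big\}.
\end{equation}
\end{theorem}

We need two estimates on complex paths. Let $\gamma$ be real, let $|v|\le1/4$, and put $\gamma^v_t=\gamma_t+ivt$. We abbreviate
\[
 j=j_\gamma,\qquad u(k,t)=e(2\pi)^{-3/2}\pi(k)v\,\ee^{-ik\cdot\gamma_t}1_{[0,T]}(t),\qquad w=k\cdot v .
\]
Then
\begin{equation}\label{jv}
 j_{\gamma^v}(k,t)=\ee^{wt}(j+iu)(k,t),\qquad j_{\gamma^v}(-k,t)=\ee^{-wt}(\bar j+i\bar u)(k,t).
\end{equation}
Let $\tilde J(k,\nu)$ be the unitary Fourier transform of $J(k,t)$ in $t$, and put
\[
 D=|k|^2+\nu^2,\qquad \|J\|_*^2=\int_{|k|\le1}dk\int d\nu\,\frac{|\tilde J|^2}{D}.
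\]
We have $S[\gamma]=\frac12\|j\|_*^2$. The same formula holds for $S^\flat[\gamma]$ with $4+\nu^2$ in place of $D$. Since $D\ge|k|^2$, Plancherel's theorem gives
\begin{equation}\label{ubound}
 \|u\|_*^2\le\frac{Te^2|v|^2}{2\pi^2}.
\end{equation}

\begin{lem}\label{repart}
With $\theta=10|v|^2$,
\[
 \re S[\gamma^v]\ge(1-\theta)S[\gamma]+\theta S^\flat[\gamma]-\tfrac12Te^2|v|^2 .
\]
\end{lem}

\begin{proof}
The kernel $\ee^{-|k||\tau|-w\tau}/(2|k|)$ acts as the Fourier multiplier $\kappa=(D-w^2-2i\nu w)^{-1}$. By \eqref{jv},
\[
 \re S[\gamma^v]=\frac12\iint\Big(\re\kappa\,\big(|\tilde j|^2-|\tilde u|^2\big)-2\im\kappa\,\re\big(\bar{\tilde j}\cdot\tilde u\big)\Big)\,dk\,d\nu .
\]
We have $w^2\le D/16$ and $D-w^2\le|\kappa|^{-1}\le D+w^2$. Hence
\[
 \frac1D-\frac{3w^2}{D^2}\le\frac{D-w^2}{(D+w^2)^2}\le\re\kappa\le\frac2D,\qquad |\im\kappa|\le\frac{4|\nu w|}{D^2}.
\]
Using $2|\nu w||\tilde j||\tilde u|\le w^2|\tilde j|^2+\nu^2|\tilde u|^2$, we obtain
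\[
 \re S[\gamma^v]\ge\frac12\iint\Big(\frac1D-\frac{7|v|^2|k|^2}{D^2}\Big)|\tilde j|^2\,dk\,d\nu-3\|u\|_*^2 .
\]
For $|k|\le1$ we have $|k|^2(4+\nu^2)\le4D$, so
\[
 \frac1D-\frac1{4+\nu^2}\ge\frac{3}{D(4+\nu^2)}\ge\frac{3|k|^2}{4D^2}.
\]
These two inequalities and \eqref{ubound} prove the lemma.
\end{proof}

\begin{lem}\label{bdry}
For every $\eta>0$ there is $C_\eta$, depending only on $\eta$, such that
\[
 |N_f[\gamma^v]|\le C_\eta\|f\|^2+\eta S[\gamma]+\eta Te^2 .
\]
\end{lem}

\begin{proof}
Put $b=|k|-w$, so that $\frac34|k|\le b\le\frac54|k|$. The first term of $N_f[\gamma^v]$ has modulus at most $\|f\|^2$. By \eqref{jv}, the two time integrals pair $j+iu$ and $\bar j+i\bar u$ with $\ee^{-bt}$ and $\ee^{-b(T-t)}$, respectively. The currents vanish outside $[0,T]$, so we may replace these functions by $\ee^{-b|t|}$ and $\ee^{-b|T-t|}$. Each of the latter, call it $y$, satisfies
\[
 \int D|\tilde y|^2d\nu=\frac{|k|^2}{b}+b\le3|k| .
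\]
The Cauchy--Schwarz inequality in $\nu$ and in $k$ gives
\[
 |N_f[\gamma^v]|\le\|f\|^2+C\|f\|\big(\|j\|_*+\|u\|_*\big).
\]
Now use $\|j\|_*^2=2S[\gamma]$ and \eqref{ubound}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shift}]
Fix $0<\eta<3/8$, and note that $\theta\le5/8$. Write $B^n_t=\beta_t+(t/T)Z$. Here $Z=B_T$ is Gaussian with covariance $\lambda T$ and is independent of $\beta$.

For fixed $\beta$, the exponential in \eqref{fk} is entire in $Z$. By Lemmas \ref{repart} and \ref{bdry} it is bounded on $\{Z+isTv: Z\in\RR^3,\ 0\le s\le1\}$. Cauchy's theorem in the direction $v$ allows us to replace $Z$ by $Z+iTv$. This turns $B^n$ into $(B^n)^v$. It multiplies the Gaussian density by a factor of modulus $\ee^{T|v|^2/2\lambda}$, and $\ee^{iP\cdot B_T}$ by $\ee^{-Tv\cdot P}$.

By the two lemmas, the modulus of the expectation in \eqref{fk} is at most
\[
 \ee^{C_\eta\|f\|^2}\,\ee^{-T\left(v\cdot P-\frac12(\lambda^{-1}+e^2)|v|^2-\eta e^2\right)}\;\EE\Big[\ee^{-(1-\theta-\eta)S[B^n]-\theta S^\flat[B^n]}\Big].
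\]
By H\"older's inequality and \eqref{fk2}, the upper limit of the last expectation as $n\to\infty$ is at most
\[
 \ee^{-T\left((1-\theta-\eta)E(0)+\theta E^\flat\right)}.
\]
We let $T\to\infty$ and then $\eta\to0$. It follows that the spectral measure of $H(P)$ in the vector $\epsilon(f)$ is supported to the right of
\[
 E(0)+v\cdot P-\tfrac12(\lambda^{-1}+e^2)|v|^2-\theta\big(E(0)-E^\flat\big).
\]
The vectors $\epsilon(f)$ are total, so \eqref{legendre} holds.

The choice $v=0$ gives $E(P)\ge E(0)$. Since $E(P)$ is continuous, $E(0)=\inf\sigma(H)$. For \eqref{disp}, take $v=P/K$ if $|P|\le K/4$, and $v=P/(4|P|)$ otherwise.
\end{proof}

\section{Comparison of Ground State Energies in a Ball}\label{S4}

An electron in a ball of radius $R$ interacts essentially with $O(R^3)$ modes. In this section we diagonalize the field energy of both models on these modes.

Let $R\ge1$ and $d=\lceil6R\rceil$. Define $t_{x,\mu}\in\fr$ by replacing $\ee^{-ik\cdot x}$ in \eqref{delta} by its Taylor polynomial of degree $d-1$. Let $\cK_R$ be the real linear span of all $t_{x,\mu}$. For $|x|\le R$ and $|k|\le1$, the Taylor remainder is at most $R^d/d!\le2^{-d}$. Therefore
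\begin{equation}\label{taylor}
 \dim\cK_R\le3d^3,\qquad \sum_\mu\big\||k|^{-1}(\delta_{x,\mu}-t_{x,\mu})\big\|^2\le4^{-d}\quad(|x|\le R).
\end{equation}

\begin{theorem}\label{ball}
There is a universal constant $C\ge2$ such that
\[
 E(0)\le E_R^\flat+CR^3\qquad\text{whenever } R\ge C\log(2+\lambda+e^2).
\]
\end{theorem}

\begin{proof}
Let $\Pi$ be the projection onto $\cK_R$, and let $n=\dim\cK_R$. We denote by $q\in\cK_R$ the component of $A$ in $\cK_R$. Let $\fq'_\omega$ be the form \eqref{form} with $A_\mu(x)$ replaced by $A(t_{x,\mu})=\langle t_{x,\mu},q\rangle$, restricted to vectors supported in $\{|x|\le R\}$. On functions $\psi(x,q)$ with the same support, and with Lebesgue measure in $q$, define
\[
 \mathfrak p(\psi)=\frac\lambda2\|(p-e\langle t_x,q\rangle)\psi\|^2+\frac12\|\nabla_q\psi\|^2+2\|q\psi\|^2 .
\]
All infima below are over unit vectors.

For $\omega=2$, the measure is a product over $\cK_R\oplus\cK_R^\perp$. The modes in $\cK_R$ are $n$ oscillators of frequency $2$, with total zero-point energy $n$. Dropping the energy of the other modes gives
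\[
 \inf\mathfrak p\le\inf\fq_2'+n .
\]

For $\omega=|k|$, the variable $q$ has a density $\rho(q)$ proportional to $\ee^{-\langle q,Wq\rangle}$, where $W=(\Pi|k|^{-1}\Pi)^{-1}$ on $\cK_R$. Since $|k|\le1$, we have $0<W\le1$. The function $F=\psi/\sqrt\rho$ has the same norm and the same kinetic energy as $\psi$. Its field energy satisfies
\[
 \|\nabla_AF\|^2=\|\nabla_q\psi+Wq\psi\|^2=\|\nabla_q\psi\|^2+\|Wq\psi\|^2-(\operatorname{tr}W)\|\psi\|^2 .
\]
Hence $\inf\fq'_{|k|}\le\inf\mathfrak p$.

We apply Lemma \ref{replace} to both models, using \eqref{taylor}. Since $E(0)=\inf\sigma(H)$, this gives
\[
 E(0)+1\le\big(1+2|e|\sqrt\lambda\,2^{-d}\big)^4\big(E_R^\flat+1+n\big).
\]
A product state with the field in the vacuum shows that $E_R^\flat\le C\lambda(1+e^2)$. Under the assumption on $R$, the right-hand side is therefore at most $E_R^\flat+2(1+n)$.
\end{proof}

\section{Localization of the Electron}\label{S5}

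This section deals only with the comparison model. We fix $e\ne0$, put
\[
 L:=\lambda^{1/7},
\]
and assume that $L$ is large. Positive constants $c$, $C$, $c_1$, $C_0$ may depend on $e$, but not on $L$.

\begin{theorem}\label{loc}
For all sufficiently large $L$ there is $R$ with $L\le R\le CL\log L$ such that
\[
 E_R^\flat\le E^\flat+CL^2(\log L)^3 .
\]
\end{theorem}

A partition of unity in $x$ alone would cost $\lambda/R^2$, which is almost $L^5$. We shall instead center the ball at a place where the field is small. We begin with the size of the energy.

\begin{lem}\label{upper}
There is $C_0\ge1$ such that $E^\flat\le C_0L^5$.
\end{lem}

\begin{proof}
Take a product state. Its electron factor is real, is supported in $\{|x|\le L\}$, and has gradient of norm $O(L^{-1})$. Each coordinate in $\cK_L$ is in a real centered Gaussian state of variance $L^{-2}$. The remaining modes are in the vacuum.

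The field energy is at most $L^2\dim\cK_L\le CL^5$. The terms linear in $A$ have expectation zero. By \eqref{taylor}, the expectation of $A(x)^2$ is $O(L^{-2})$ for $|x|\le L$. Thus the kinetic energy is $O(\lambda L^{-2})=O(L^5)$.
\end{proof}

Let $\ell$ be the constant multiple of $L$ determined by
\begin{equation}\label{ell}
 \frac\lambda2(32\ell)^{-2}=4C_0L^5 .
\end{equation}
For $z\in\ell\ZZ^3$, let $Q_z$ and $Q_z'$ be the cubes centered at $z$ with sides $\ell$ and $\ell/2$. Define
\[
 s_z(A)=\inf\big\{\|(p-eA)\psi\|_{L^2(Q_z)}:\psi\in H^1(Q_z),\ \|\psi\|_{L^2(Q_z)}=1\big\}.
\]
We say that $A$ has a \emph{well at $z$} if $s_z(A)\le1/(16\ell)$.

Let $\Gamma_y$ be the horizontal unit circle centered at $y$, and let $\phi_y=\frac e{2\pi}\oint_{\Gamma_y}A$ be the flux through it.

\begin{lem}\label{flux}
If $A$ has a well at $z$, then $\dist(\phi_y,\ZZ)\le1/\ell$ on at least three quarters of the volume of $Q_z'$.
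\end{lem}

\begin{proof}
Let $\psi$ be a minimizer, normalized by $\avg_{Q_z}|\psi|^2=1$, and let $a=\avg_{Q_z}|\psi|$. Then
\[
 \avg_{Q_z}|(p-eA)\psi|^2\le2^{-8}\ell^{-2}.
\]
The diamagnetic and Poincar\'e inequalities give $\avg_{Q_z}(|\psi|-a)^2\le2^{-10}$. In particular $a\ge3/4$.

If $\ell\ge4$ and $G\ge0$, then $\avg_{y\in Q_z'}\avg_{\Gamma_y}G\le8\avg_{Q_z}G$. We apply Markov's inequality twice. Outside a quarter of $Q_z'$ we get
\[
 \avg_{\Gamma_y}(|\psi|-a)^2\le\frac1{16},\qquad \avg_{\Gamma_y}|(p-eA)\psi|^2\le\frac1{4\ell^2}.
\]
The first bound implies $\avg_{\Gamma_y}|\psi|^2\ge1/4$. The magnetic Laplacian on $\Gamma_y$ has lowest eigenvalue $\dist(\phi_y,\ZZ)^2$, so the second bound gives the claim.
\end{proof}

Choose a non-zero even function $\hat G\ge0$ in $C_c^\infty(\{|k|<1\})$, and put
\[
 g=(\partial_2G,-\partial_1G,0)\in\fr,\qquad g_y=g(\cdot-y).
\]
By Stokes' theorem, $\oint_{\Gamma_0}g$ is a positive multiple of the integral of $(k_1^2+k_2^2)\hat G(k)\cos(k\cdot y)$ over $k\in\RR^3$ and $y$ in the horizontal unit disc. This integral is positive. Hence
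\[
 b:=\partial_{g_y}\phi_y=\frac e{2\pi}\oint_{\Gamma_0}g\ne0 .
\]
We normalize $G$ so that $(2\pi)^3|\hat g|^2\le1$. Then
\[
 \mathcal B_z:=\int_{Q_z'}|g_y\rangle\langle g_y|\,dy
\]
is a trace class operator on $\fr$ with $0\le\mathcal B_z\le1$.

\begin{lem}\label{cost}
Let $\Phi$ be a unit vector in the form domain which vanishes unless $A$ has a well at $z$. Then $\|\mathcal B_z^{1/2}\nabla_A\Phi\|^2\ge cL^5$.
\end{lem}

\begin{proof}
Let $F$ be the $1$-periodic Lipschitz function with $F(0)=0$ such that $F'=1$ where $\dist(\cdot,\ZZ)\le1/\ell$, and $F'=-2/(\ell-2)$ elsewhere. Then $|F|\le1/\ell$, and $F'\ge-1$ for $\ell\ge4$. By Lemma \ref{flux},
\[
 \avg_{y\in Q_z'}\langle\Phi,F'(\phi_y)\Phi\rangle\ge\tfrac12 .
\]
The covariance of $A$ is $1/4$, so Gaussian integration by parts gives
\[
 b\,\langle\Phi,F'(\phi_y)\Phi\rangle=4\langle\Phi,F(\phi_y)A(g_y)\Phi\rangle-2\re\langle\Phi,F(\phi_y)\partial_{g_y}\Phi\rangle .
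\]
We have $4A(g_y)=\partial_{g_y}+\partial_{g_y}^*$ and $\|\partial_{g_y}^*\Phi\|^2=\|\partial_{g_y}\Phi\|^2+4\|g\|^2$. Hence the right-hand side has modulus at most $\ell^{-1}(4\|\partial_{g_y}\Phi\|+2\|g\|)$.

Averaging over $y$, we find $\avg_{Q_z'}\|\partial_{g_y}\Phi\|\ge|b|\ell/8-\|g\|/2$. Therefore
\[
 \|\mathcal B_z^{1/2}\nabla_A\Phi\|^2=\int_{Q_z'}\|\partial_{g_y}\Phi\|^2\,dy\ge c\ell^5 .\qedhere
\]
\end{proof}

The next lemma says that this energy is wasted when the electron is away from the well.

\begin{lem}\label{gap}
There is $c_1>0$ with the following property. If $\Phi$ is in the form domain and vanishes unless $A$ has a well at $z$ and $|x-z|\ge2\ell$, then
\[
 \fq^\flat(\Phi)\ge(E^\flat+c_1L^5)\|\Phi\|^2 .
\]
\end{lem}

\begin{proof}
Let $\|\Phi\|=1$, and let $\Pi$ be the spectral projection of $\mathcal B_z$ for $(L^{-10},1]$. It has finite rank, and
\[
 L^{-10}\Pi\le\mathcal B_z\le\Pi+L^{-10}.
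\]
Since $g$ is a Schwartz function, for $|x-z|\ge2\ell$ and large $L$ we have
\[
 \sum_\mu\|\Pi\delta_{x,\mu}\|^2\le L^{10}\int_{Q_z'}|g(x-y)|^2dy\le L^{-40}.
\]

Let $\fq'$ be the form obtained from $\fq^\flat$ by replacing $\delta_{x,\mu}$ with $(1-\Pi)\delta_{x,\mu}$. By Lemma \ref{replace}, the forms $\fq^\flat+\|\cdot\|^2$ and $\fq'+\|\cdot\|^2$ agree up to a factor $1+O(L^{-16})$ on vectors supported in $\{|x-z|\ge2\ell\}$.

Let $\Phi_q$ be obtained from $\Phi$ by freezing the component of $A$ in the range of $\Pi$ at the value $q$. We regard $\Phi_q$ as a vector that does not depend on this component. Since the Gaussian measure is a product,
\[
 \fq'(\Phi)=\EE_q\,\fq'(\Phi_q)+\tfrac12\|\Pi\nabla_A\Phi\|^2,\qquad \EE_q\|\Phi_q\|^2=1 .
\]
Each $\Phi_q$ is supported in $\{|x-z|\ge2\ell\}$ and satisfies $\fq^\flat(\Phi_q)\ge E^\flat\|\Phi_q\|^2$. Comparing the two forms twice, we get
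\[
 \fq^\flat(\Phi)+1\ge(1-CL^{-16})\Big(E^\flat+1+\tfrac12\|\Pi\nabla_A\Phi\|^2\Big).
\]
By Lemma \ref{cost}, $\frac12\|\Pi\nabla_A\Phi\|^2\ge cL^5-L^{-10}\fq^\flat(\Phi)$. Together with Lemma \ref{upper}, this proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Let $\zeta$ be equal to $1$ on $[0,1]$, equal to $0$ on $[2,\infty)$, and linear in between. Put
\[
 \xi_z(A)=\zeta\big(32\ell\,s_z(A)\big).
\]
This function vanishes unless $A$ has a well at $z$. For $\varphi\in\fr$,
\[
 |s_z(A+\varphi)-s_z(A)|\le|e|\|\varphi\|_\infty\le|e|\|\varphi\| .
\]
A bounded function that is Lipschitz along $\fr$ belongs to the Gaussian Sobolev space, with gradient bounded by its Lipschitz constant \cite[Section 5.11]{Bo}. Thus $\|\nabla_A\xi_z\|_\fr\le CL$.

Let $r$ be a constant multiple of $L$, so large that
\begin{equation}\label{rchoice}
 r\ge\max\{2\ell,L\},\qquad \frac{\lambda}{2r^2}\le\frac{c_1L^5}4 .
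\end{equation}
Set $J=\lceil3\log_2L\rceil+1$ and $\Sigma_i=\{x:ir\le|x|<(i+1)r\}$. We write $\mathfrak e=\fq^\flat-E^\flat\|\cdot\|^2$, which is a non-negative form. Let $\Psi$ be a unit vector with $\mathfrak e(\Psi)\le\varepsilon\le1$, where $\varepsilon$ will be chosen in Step 2. Put
\[
 m_i=\sum_{z\in\ell\ZZ^3}\big\|\xi_z\,1_{\Sigma_i}(x-z)\Psi\big\|^2 .
\]
For each $x$, at most $CJ^3$ points $z$ satisfy $|x-z|\le(2J+2)r$. In particular $m_i\le CJ^3$ for $i\le2J+1$.

\textbf{Step 1.} The electron is in a well with probability at least one half:
\begin{equation}\label{half}
 \sum_z\|\xi_z\,1_{Q_z}(x)\Psi\|^2\ge\tfrac12 .
\end{equation}
Indeed, the kinetic energy is at least $\frac\lambda2\sum_z\|s_z1_{Q_z}\Psi\|^2$, and it is at most $2C_0L^5$ by Lemma \ref{upper}. By \eqref{ell}, the event that $x\in Q_z$ and $s_z>1/(32\ell)$ for some $z$ has probability at most $1/2$. Off this event, $\xi_z=1$ for the cube $Q_z$ containing $x$.

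\textbf{Step 2.} Let $\eta$ be a function on $\RR^3$ with $0\le\eta\le1$ and $|\nabla\eta|\le1/r$, supported in $\{|x|\le(2J+2)r\}$. Put $\chi_z=\xi_z\,\eta(x-z)$. If $\varepsilon$ is small enough, depending on $L$ and $e$ only, then
\begin{equation}\label{ims}
 \sum_z\mathfrak e(\chi_z\Psi)\le\frac\lambda2\sum_z\|\xi_z(\nabla\eta)(x-z)\Psi\|^2+CJ^3L^2 .
\end{equation}
To see this, put $X=\sum_z\chi_z^2$. The localization formula reads
\[
 \sum_z\mathfrak e(\chi_z\Psi)=\re\mathfrak e(X\Psi,\Psi)+\sum_z\Big(\frac\lambda2\|(\nabla_x\chi_z)\Psi\|^2+\frac12\|(\nabla_A\chi_z)\Psi\|^2\Big).
\]
The terms with $\nabla_A$ add up to at most $CJ^3L^2$. The function $X$ and its gradients are bounded in terms of $L$ and $e$, and hence so is $\mathfrak e(X\Psi)$. Thus the first term is at most $(\varepsilon\,\mathfrak e(X\Psi))^{1/2}\le1$ for small $\varepsilon$.

\textbf{Step 3.} We claim that $m_J\le CJ^3L^{-3}$. For $2\le i\le2J$, take $\eta$ equal to $1$ on $\Sigma_i$ and supported in the closure of $\Sigma_{i-1}\cup\Sigma_i\cup\Sigma_{i+1}$. Lemma \ref{gap} applies to each $\chi_z\Psi$. By \eqref{ims} and \eqref{rchoice},
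\[
 m_i\le\tfrac14(m_{i-1}+m_{i+1})+CJ^3L^{-3}.
\]
The numbers $a_s=\max_{|i-J|\le s}m_i$ therefore satisfy $a_s\le\frac12a_{s+1}+CJ^3L^{-3}$ for $0\le s\le J-2$. Iteration gives
\[
 m_J=a_0\le2^{1-J}a_{J-1}+CJ^3L^{-3}\le CJ^3L^{-3}.
\]

\textbf{Step 4.} Take $\eta=1$ on $\{|x|\le Jr\}$ and $\eta=0$ on $\{|x|\ge(J+1)r\}$. By \eqref{ims}, Step 3 and \eqref{half},
\[
 \sum_z\mathfrak e(\chi_z\Psi)\le CL^5m_J+CJ^3L^2\le CJ^3L^2\sum_z\|\chi_z\Psi\|^2 .
\]
Hence there is $z$ with $\chi_z\Psi\ne0$ and $\mathfrak e(\chi_z\Psi)\le CJ^3L^2\|\chi_z\Psi\|^2$. Translating $z$ to the origin proves the theorem with $R=(J+1)r$.
\end{proof}

\section{Upper Bounds on the Effective Mass}\label{S6}

We return to physical units. By scaling, \eqref{disp} shows that every number $M\ge m\lambda K$ satisfies
\begin{equation}\label{phys}
 E_{m,\Lambda}(P)-E_{m,\Lambda}(0)\ge\min\Big\{\frac{|P|^2}{2M},\frac{|P|}8\Big\}\qquad(P\in\RR^3).
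\end{equation}
In particular $\meff\le M$. We first record a bound that is uniform in all parameters.

\begin{theorem}\label{uniform}
There is a universal constant $C$ such that, for all $m,\Lambda,\alpha>0$, inequality \eqref{phys} holds with
\[
 M=Cm\big(1+\alpha\lambda+\lambda^{8/5}\big).
\]
\end{theorem}

\begin{proof}
A quadratic partition of unity in $x$ at scale $R$, together with translation invariance, gives $E_R^\flat\le E^\flat+C\lambda R^{-2}$. We apply Theorem \ref{ball} with $R=\lambda^{1/5}+C\log(2+\lambda+e^2)$ and obtain
\[
 \Delta\le C\big(\lambda^{3/5}+1+e^2\big).
\]
Insert this in \eqref{defK} and use $\lambda\le1+\lambda^{8/5}$.
\end{proof}

Localization by the field improves the exponent.

\begin{theorem}\label{main}
For every $\alpha>0$ there is $C_\alpha$ such that, for all $\lambda=\Lambda/m\ge2$, inequality \eqref{phys} holds with
\[
 M=C_\alpha\,m\,\lambda^{10/7}(\log\lambda)^3 .
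\]
In particular, $\meff/m\le C_\alpha\lambda^{10/7}(\log\lambda)^3$.
\end{theorem}

\begin{proof}
On any bounded range of $\lambda$ this follows from Theorem \ref{uniform}. For large $\lambda$, the radius $R$ in Theorem \ref{loc} satisfies the hypothesis of Theorem \ref{ball}. Hence
\[
 E(0)\le E_R^\flat+CR^3\le E^\flat+C(L\log L)^3 .
\]
Thus $K\le C\lambda^{3/7}(\log\lambda)^3$, and \eqref{phys} applies.
\end{proof}

We combine this with two results of Futakuchi for fixed $\alpha>0$. First, for every $\varepsilon>0$, one has $\meff/m\ge\lambda^{8/7-\varepsilon}$ for all large $\lambda$ \cite[Theorem B]{Fu2}. Second, $E_{m,\Lambda}(0)/(m\lambda^{12/7})$ has a positive limit as $\lambda\to\infty$ \cite{Fu1}.

\begin{cor}
For every $\alpha>0$,
\[
 \frac87\le\liminf_{\lambda\to\infty}\frac{\log(\meff/m)}{\log\lambda}\le\limsup_{\lambda\to\infty}\frac{\log(\meff/m)}{\log\lambda}\le\frac{10}7 .
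\]
Moreover, $\meff/E_{m,\Lambda}(0)=O\big(\lambda^{-2/7}(\log\lambda)^3\big)$ as $\lambda\to\infty$.
\end{cor}

\begin{rem}\label{heur}
This remark is heuristic and is not used elsewhere. The electron sits in a region of radius $L$ in which the field is strongly squeezed. Let $N$ be the number of modes that are only moderately squeezed. One expects the upper bound on $\meff/m$ to behave like $\lambda N$, and the lower bound like $\lambda L^4/N$. The exponents $10/7$ and $8/7$ both correspond to estimating $N$ by the volume $L^3$. These modes should in fact form a surface layer, so that $N\approx L^2$. Both expressions would then be $\lambda^{9/7}$. We have not proved that the layer is thin.
\end{rem}

\section{Strong Coupling}\label{S7}

At fixed cutoff, Theorem \ref{uniform} has the same order in $\alpha$ as the dipole mass \eqref{dipole}. We now show that this exponent is exact. The trial state is the coherent translation used in \cite{Fu2}. What is new is the bound on the electric field in Lemma \ref{electric}.

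\begin{theorem}\label{strong}
For every $\lambda>0$ and $\varepsilon>0$ there is $C$ such that
\[
 C^{-1}\alpha^{1-\varepsilon}\le\frac{\meff}m\le C\alpha\qquad(\alpha\ge1).
\]
\end{theorem}

We use the units of Section \ref{S2}. For a Schwartz field $\varphi\in\fr$, put
\[
 \cE(\varphi)=(a+a^*)\big(i(|k|/2)^{1/2}\hat\varphi\big).
\]
These operators commute with each other, and $[A(\psi),\cE(\varphi)]=i\langle\psi,\varphi\rangle$. We write $\langle\cdot\rangle_\Phi$ for the value of a quadratic form at $\Phi$.

\begin{lem}\label{electric}
Let $\Phi$ be in the form domain of $H$. Suppose that $\|\varphi\|\le\rho$, and that $\lambda e^2|\varphi(x)|^2\le\rho^2$ for all $x$ in the support of $\Phi$. Then
\[
 \|\cE(\varphi)\Phi\|^2\le C\rho^2\big\langle H-E(0)+1\big\rangle_\Phi
\]
with a universal constant $C$.
\end{lem}

\begin{proof}
We may assume $\rho=1$ and $\|\Phi\|=1$. Choose a smooth real function $\chi$, supported in $[-1,1]$, with $\sum_{n\in\ZZ}\chi(t-n)^2=1$. Put $\Phi_n=\chi(\cE(\varphi)-n)\Phi$.

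The double commutator $[\cE(\varphi),[H,\cE(\varphi)]]$ equals $\||k|\hat\varphi\|^2+\lambda e^2|\varphi(x)|^2$. It commutes with $\cE(\varphi)$ and is at most $2$ on the support of $\Phi$. The localization formula therefore gives
\[
 \sum_n\langle H\rangle_{\Phi_n}\le\langle H\rangle_\Phi+C .
\]
The unitary operator $\ee^{-inA(\varphi)}$ commutes with the kinetic energy, and
\[
 \ee^{inA(\varphi)}H\ee^{-inA(\varphi)}=H-n\cE(\varphi)+\tfrac12n^2\|\varphi\|^2 .
\]
The left-hand side is at least $E(0)$, and $|\cE(\varphi)-n|\le1$ on $\Phi_n$. Hence
\[
 \big(\tfrac12n^2-|n|\big)\|\Phi_n\|^2\le\langle H-E(0)\rangle_{\Phi_n}.
\]
Summing over $n$ and using $\|\cE(\varphi)\Phi\|^2\le\sum_n(|n|+1)^2\|\Phi_n\|^2$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
The upper bound is contained in Theorem \ref{uniform}. For the lower bound, fix an integer $N\ge3$. Constants may now depend on $\lambda$ and $N$.

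Choose a real Schwartz function $G$ with Fourier support in the unit ball and $G(y)=1+O(|y|^N)$ at the origin. Put
\[
 f_0=\operatorname{curl}\big(\tfrac12G(y)\,n_1\times y\big),\qquad f(y)=f_0(\sigma y),\qquad \sigma=|e|^{-1/N}\le1 .
\]
Then $f\in\fr$ and $f_0(y)=n_1+O(|y|^N)$. For $1\le|\beta|\le3$,
\[
 \|\partial^\beta f\|^2\le C\sigma^{-1},\qquad \sup_{|y|\le2}|\partial^\beta f(y)|\le C|e|^{-1}.
\]

Suppose that $\Phi$ is supported in a unit ball $U$ in the variable $x$. Lemma \ref{electric} applies, with $\rho^2=C/\sigma$, to every field $(\partial^\beta f)(\cdot-y)$ with $y\in U$ and $1\le|\beta|\le3$. The operators $\cE(\cdot)$ commute, so Sobolev's inequality on $U$ gives
\[
 \cE\big((\partial_\mu f)(\cdot-x)\big)^2\le C\sum_{1\le|\beta|\le3}\int_U\cE\big((\partial^\beta f)(\cdot-y)\big)^2dy\qquad(x\in U).
\]
A quadratic partition of unity in $x$ at unit scale costs $C\lambda$. We conclude that
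\[
 \sum_\mu\cE\big((\partial_\mu f)(\cdot-x)\big)^2\le C\sigma^{-1}\big(H-E(0)+1\big).
\]
Both sides are translation invariant. The inequality thus holds in almost every fiber, and by continuity in the fiber $P=0$:
\begin{equation}\label{fiber}
 \sum_\mu\cE(\partial_\mu f)^2\le C\sigma^{-1}\big(H(0)-E(0)+1\big).
\end{equation}

For $s\in\RR$, put $V_s=\ee^{-i(s/e)\cE(f)}$. Conjugation by $V_s$ adds $(s/e)n_1$ to $A(0)$, and this cancels the total momentum $sn_1$. It changes $P_{\mathrm f,\mu}$ by a term $\pm(s/e)\cE(\partial_\mu f)$. No constant appears in this change because $|\hat f|$ is even. Therefore, as quadratic forms,
\[
 \frac12\sum_\pm V_{\pm s}^*H(\pm sn_1)V_{\pm s}=H(0)+\frac{s^2}{2e^2}\Big(\lambda\sum_\mu\cE(\partial_\mu f)^2+\||k|\hat f\|^2\Big).
\]
By rotation invariance, $E(P)$ depends only on $|P|$. We evaluate the last identity on a minimizing sequence for $H(0)$ and use \eqref{fiber}. This gives
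\[
 E(P)-E(0)\le\frac{C|P|^2}{e^2\sigma}\qquad(P\in\RR^3).
\]
Hence $\meff/m\ge C^{-1}|e|^{2-1/N}$. Since $N$ is arbitrary, the theorem follows.
\end{proof}

\appendix
\section{An Inequality for Quadratic Forms}

\begin{lem}\label{replace}
Let $\omega=|k|$ or $\omega=2$. Let $d_{x,\mu}\in\fr$ depend measurably on $x$, and let $\fq'_\omega$ be the form \eqref{form} with $A_\mu(x)$ replaced by $A(d_{x,\mu})$. Suppose that
\[
 \sum_\mu\|\omega^{-1}(\delta_{x,\mu}-d_{x,\mu})\|^2\le\eta^2
\]
for all $x$ in the support of $\Psi$. Then each of the numbers $\fq_\omega(\Psi)+\|\Psi\|^2$ and $\fq'_\omega(\Psi)+\|\Psi\|^2$ is at most $(1+2|e|\sqrt\lambda\,\eta)^2$ times the other.
\end{lem}

\begin{proof}
We use the standard bound $\|a(f)\Psi\|\le\|\omega^{-1/2}f\|\,\|\mathrm d\Gamma(\omega)^{1/2}\Psi\|$; see \cite[Lemma A.2]{MSU}. With the commutation relations and $\omega\le2$ on $\fr$, it gives
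\[
 \|A(\varphi)\Psi\|\le\|\omega^{-1}\varphi\|\big(\|\nabla_A\Psi\|+\|\Psi\|\big).
\]
The square roots of the two kinetic energies thus differ by at most
\[
 \sqrt{\lambda/2}\,|e|\eta\big(\|\nabla_A\Psi\|+\|\Psi\|\big)\le2|e|\sqrt\lambda\,\eta\Big(\tfrac12\|\nabla_A\Psi\|^2+\|\Psi\|^2\Big)^{1/2}.
\]
The claim follows from the triangle inequality in $\RR^2$.
\end{proof}

\end{document}
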